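# Long-range spin–Peierls order of spin-½ XX chains in a random Lorentzian transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-½ XX chains in a random Lorentzian transverse field without any ansatz for the lattice distortion. For one chain we find an explicit region of parameters in which the dimerized or the uniform pattern minimizes the averaged energy among patterns of all periods. We then let every bond of a three-dimensional crystal of elastically coupled chains relax to the actual realization of the field. For a large but finite interchain stiffness we prove long-range dimerization in the ground state. At zero mean field this holds for every disorder width below the single-chain critical one, and the order parameter tends to the single-chain value as the stiffness grows.

**PACS numbers:** 75.10.-b

**Keywords:** Spin-½ XY chain; Lorentzian disorder; Spin–Peierls dimerization; Interchain elastic coupling; Long-range order

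---

The Jordan–Wigner transformation turns the XX chain with arbitrary bonds and transverse fields into free fermions.$^1$ This has made it a standard model for the spin–Peierls instability.$^2$ In this Letter we use it to decide whether dimerization survives a random field when the lattice is free to adapt to the disorder.

For Lorentzian fields the averaged density of states is known exactly.$^{3,4}$ Derzhko, Richter and Zaburannyi$^{5,6}$ used this to show that the dimerization parameter $\delta^\star$ decreases with the width of the distribution and vanishes continuously. They compared only patterns of period 2, chosen independently of the disorder, and they pointed out that other distortions ought to be examined. The known theorems on the optimality of period 2 concern chains without randomness.$^{7,8}$

The restriction matters, because a single chain is expected to form kinks at any disorder strength.$^{9,10}$ The restoration of order by interchain coupling has been studied in mean-field approximations.$^{10,11}$ Rigorous proofs of order in three dimensions exist for classical spin models with weak disorder.$^{12-15}$ They do not cover the present problem, where the disorder is as strong as the order can bear, has no finite moments, and acts on the lattice through a random nonlocal interaction mediated by the fermions.

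We remove both restrictions. The single-chain part develops the convexity idea of Kennedy and Lieb.$^7$ For the crystal we use the idea of Ding and Zhuang$^{13}$ of transforming the disorder together with the configuration, and the coarse graining of Ref. 16. The main new ingredients are a nonnegative local density for the averaged excess energy and an estimate that reduces the unaveraged problem to the averaged one near a domain wall.

We consider sites $r=(n,y)$ of $\mathbb Z^d$, where $y\in\mathbb Z^{d-1}$ labels the chains and $e$ is the unit vector along them. The Hamiltonian is

$$
H=\sum_r\Omega_r s^z_r+2\sum_r I_r\left(s^x_rs^x_{r+e}+s^y_rs^y_{r+e}\right)+\sum_r\left(\alpha\delta_r^2+P\delta_r+K|\nabla\delta_r|^2\right).\tag{1}
$$

Here $I_r=1+\delta_r$ with classical $\delta_r\in[-1,1]$, so the undistorted coupling is the unit of energy. The symbol $\nabla$ denotes forward differences between neighbouring chains. The $\Omega_r$ are independent Lorentzian variables with centre $\Omega_0$ and width $\Gamma>0$, and a bar denotes the average over them. The tension $P$ is fixed below. The calculation of Ref. 5 corresponds to $K=\infty$ and $\delta_r=(-1)^n\delta$.

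Put $E_\varphi=2\sqrt{\cos^2\varphi+\delta^2\sin^2\varphi}$ and $\langle\cdot\rangle=\frac2\pi\int_0^{\pi/2}(\cdot)\,d\varphi$, and define

$$
\Theta(E)=\arctan\frac{E+\Omega_0}{\Gamma}+\arctan\frac{E-\Omega_0}{\Gamma},\qquad
A(\delta)=\frac1\pi\left\langle\frac{\Theta(E_\varphi)\sin^2\varphi}{E_\varphi}\right\rangle .\tag{2}
$$

As shown below, $\alpha=A(\delta)$ is the equation for the nonzero $\delta^\star$ of Ref. 5. We treat two cases. In the *dimerized case* there is a $\delta^\star\in(0,1)$ such that

$$
\alpha=A(\delta^\star),\qquad 2\int_0^\Delta\Theta(E)\,dE>\Delta\,\Theta(\Delta),\qquad \Delta=2\delta^\star .\tag{3}
$$

In the *uniform case* $|\Omega_0|<\Gamma/\sqrt3$ and $\alpha\ge\alpha_c\equiv A(0)$, and we put $\delta^\star=\Delta=0$.

In the wedge $|\Omega_0|<\Gamma/\sqrt3$ the function $\Theta$ is strictly concave for $E>0$, as we check below. The inequality in (3) is then automatic and $A$ decreases strictly. Since $A(1)<\frac14$, in this wedge the two cases exhaust all $\alpha\ge\frac14$, the range considered in Ref. 5. The dimerized case also extends outside the wedge: for $\Gamma\to0$ its inequality becomes $|\Omega_0|<\Delta/2$.

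The critical line has the closed form

$$
\alpha_c=\frac1\pi\,\mathrm{Re}\left[\operatorname{arsinh}\frac2\xi-\frac{\sqrt{\xi^2+4}-\xi}{2}\right],\qquad \xi=\Gamma+i\Omega_0 .\tag{4}
$$

Indeed, $\Theta(E)=2\,\mathrm{Re}\arctan(E/\xi)$. Both the bracket and $\langle\arctan(2\cos\varphi/\xi)\sin^2\varphi/\cos\varphi\rangle$ vanish at $\xi=\infty$ and have the derivative $-(\sqrt{\xi^2+4}-\xi)/2\xi$. At $\Omega_0=0$, Eq. (4) defines a critical width $\Gamma_c(\alpha)$, with $\Gamma_c\simeq4e^{-1-\pi\alpha}$ for stiff lattices.

We choose the tension that keeps the length of the ordered chain unchanged,

$$
P=\frac2\pi\left\langle\frac{\Theta(E_\varphi)\cos^2\varphi}{E_\varphi}\right\rangle_{\delta=\delta^\star}.\tag{5}
$$

It drops out for patterns of zero mean. The two ordered patterns are $I^\pm_n=1\pm(-1)^n\delta^\star$, and we measure the local distance from them by

$$
q_n=\min_{\sigma=\pm}\left[(I_n-I^\sigma_n)^2+(I_{n+1}-I^\sigma_{n+1})^2\right].\tag{6}
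$$

Below, $c$ and $C$ are positive constants that depend only on $d,\alpha,\Gamma,\Omega_0$. Energies are counted from that of free spins, $-\frac12\sum_r|\Omega_r|$, which makes all averages finite. Our results are the following.

**(I)** *For one chain with a nonrandom pattern of any period $p$ and zero mean distortion, the averaged energy per site obeys, in the dimerized case,*

$$
\overline{\mathcal E}[I]\ge\overline{\mathcal E}[I^\pm]+\frac cp\sum_{n=1}^pq_n .\tag{7}
$$

*In the uniform case the same holds with $q_n^2$ in place of $q_n$.*

**(II)** *Let $d\ge3$ and take the sample $[-2N,2N]^d$ with open chains. Freeze the bonds outside $\Lambda=[-N,N]^d$ at the pattern $I^\sigma$. For each realization of the fields, let the bonds in $\Lambda$ minimize the ground state energy of (1). Then in both cases, for any choice of minimizer,*

$$
\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \frac1{|\Lambda|}\sum_{r\in\Lambda}\overline{\left(\delta_r-\sigma(-1)^n\delta^\star\right)^2}=0 .\tag{8}
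$$

*In the uniform case the frozen values may be arbitrary.*

The thermodynamic limit in (8) is taken first. Hence in the dimerized case, for every sufficiently large *finite* $K$, the bulk average of $(-1)^n\delta_r$ is close to $+\delta^\star$ or $-\delta^\star$ according to the boundary condition. This is long-range order. At $\Omega_0=0$ and $\alpha\ge\frac14$ it covers the whole range $0<\Gamma<\Gamma_c(\alpha)$.

We begin the derivation with estimates for one chain that hold for every realization. For an interval of sites $J$, let $T$ be the hopping matrix with elements $I_n$ and let $\mathcal J=T+\mathrm{diag}(\Omega_n)$. The magnetic ground state energy of the open segment is $E_J=-\frac12\mathrm{Tr}|\mathcal J|+\frac12\sum_J|\Omega_n|$. The bond operator in (1) has norm $I_n$, so

$$
|E_J(I)-E_J(I')|\le\sum_n|I_n-I_n'|,\qquad E_J(0)=0 .\tag{9}
$$

If both bonds at a site are cut, $E_J$ does not depend on the field at that site. Therefore *an arbitrary change of one field changes $E_J$ by at most 8*.

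For three consecutive intervals, the middle one having $R$ sites, we also have

$$
\left|E_{J_1J_2J_3}-E_{J_1J_2}-E_{J_2J_3}+E_{J_2}\right|\le CR^{-1/3}.\tag{10}
$$

To see this, note that the combination is the energy of the bond $(k,k+1)$ joining $J_2$ to $J_3$, computed with the bond $(l-1,l)$ joining $J_1$ to $J_2$ present, minus the same quantity with that bond absent. Replace $|E|$ by $f(E)=\sqrt{E^2+s^2}$. Cutting a bond changes the eigenvalue counting function by at most 1, and $f-|E|$ has total variation $2s$, so the error is at most $Cs$.

Now switch the bond $(k,k+1)$ on gradually. It suffices to bound the change of $f'(\mathcal J)_{k,k+1}$ caused by cutting $(l-1,l)$. We have

$$
f'(E)=\frac2\pi\int_0^\infty\mathrm{Re}\,\frac{du}{E-iv},\qquad v=\sqrt{s^2+u^2}.
$$

The resolvent $\mathcal G=(\mathcal J-iv)^{-1}$ satisfies $[\hat n,\mathcal G]=-\mathcal G[\hat n,T]\mathcal G$, where $\hat n$ is the position operator. Hence $|\mathcal G_{k,l-1}|\le4/(Rv^2)$. By the resolvent identity the cut changes $\mathcal G_{k,k+1}$ by at most $C/(Rv^3)$, and so it changes $f'(\mathcal J)_{k,k+1}$ by at most $C/(Rs^2)$. The choice $s=R^{-1/3}$ gives (10).

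Let us turn to the averaged energy. By Lloyd's theorem,$^3$ the averaged density of states of $\mathcal J$ is that of $T$ convolved with the Lorentzian. Apply this to $\min(|E|,E_{\max})$ and let $E_{\max}\to\infty$. The limit is allowed because the eigenvalues of $\mathcal J$ differ from the ordered $\Omega_n$ by at most 4. Since the spectrum of $T$ is symmetric, we obtain

$$
\overline{E_J}=\mathrm{Tr}\,g(T^2),\qquad g(0)=0,\qquad g'(E^2)=-\frac{\Theta(E)}{4\pi E}.\tag{11}
$$

The function $g$ is analytic near the interval $[0,16]$, which contains the spectrum of $T^2$. For an alternating pattern the total energy per site is $\langle g(E_\varphi^2)\rangle+\alpha\delta^2$. Its derivative is $2\delta[\alpha-A(\delta)]$, as announced.

The sign of $g''(E^2)$ is that of $\Theta-E\Theta'$. The latter vanishes at $E=0$, tends to $\pi$ at infinity and has the derivative $-E\Theta''$. Moreover,

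$$
\Theta'(E)=\frac{2\Gamma}{s-4\Omega_0^2+4\Omega_0^2(\Gamma^2+\Omega_0^2)/s},\qquad s=E^2+\Gamma^2+\Omega_0^2 ,
$$

and the denominator is convex in $s$. For $3\Omega_0^2<\Gamma^2$ its derivative is positive from $E=0$ on. Then $\Theta$ is strictly concave and $g''>0$ on $[0,\infty)$. In general there is a $u_1\ge0$ such that $g$ is concave on $[0,u_1]$ and $g''>0$ beyond $u_1$.

It follows that in both of our cases

$$
\Phi(u,v)\equiv\frac{g(u)-g(v)-g'(v)(u-v)}{(u-v)^2}>0\quad\text{on }[0,16]\times[\Delta^2,4].\tag{12}
$$

In the uniform case this is just convexity. In the dimerized case the inequality in (3) says that $\Phi(0,\Delta^2)>0$. The function $v^2\Phi(0,v)$ vanishes at $v=0$ and has the derivative $vg''(v)$. Thus $\Delta^2>u_1$, and $\Phi(0,v)>0$ for all $v\ge\Delta^2$. The tangent to $g$ at such a $v$ lies below $g$ on $[u_1,\infty)$ by convexity. It lies strictly below $g$ at $0$ and at $u_1$, and hence on $[0,u_1]$ by concavity. This proves (12).

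Both patterns $I^\pm$ give the same matrix $D=T^2$. It is translation invariant, with $D_{nn}=2(1+\delta^{\star2})$, $D_{n,n+2}=1-\delta^{\star2}$ and spectrum in $[\Delta^2,4]$. For an arbitrary pattern put $U=T^2-D$. On a ring of even length, let $u_a$ and $v_b$ be the eigenvalues of $T^2$ and $D$, with eigenvectors $|a\rangle$ and $|b\rangle$. Since $\langle a|U|b\rangle=(u_a-v_b)\langle a|b\rangle$, we have the identity behind Klein's inequality,

$$
\mathrm{Tr}\,g(T^2)-\mathrm{Tr}\,g(D)=\mathrm{Tr}\,g'(D)U+\sum_{a,b}\Phi(u_a,v_b)\,|\langle a|U|b\rangle|^2 .\tag{13}
$$

Up to a constant, the first term is $2\gamma_0\sum I_n^2+2\gamma_1\sum I_nI_{n+1}$. For an infinite ring $\gamma_0=\langle g'(E_\varphi^2)\rangle$ and $\gamma_1=\langle g'(E_\varphi^2)\cos2\varphi\rangle$. Here $\gamma_1>0$, because $g'$ increases on $[\Delta^2,4]$ and $E_\varphi^2$ increases with $\cos2\varphi$. Equations (2) and (5) read $A(\delta^\star)=2(\gamma_1-\gamma_0)$ and $P=-4(\gamma_0+\gamma_1)$. Adding the elastic energy therefore turns this term, up to a constant, into

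$$
\sum_n\left[\gamma_1(\delta_n+\delta_{n+1})^2+\nu\delta_n^2\right],\qquad \nu=\alpha-A(\delta^\star)\ge0 .
$$

To write the second term of (13) locally, fix $0<c_0<\min\Phi$. Expand the analytic function $\sqrt{\Phi-c_0}=\sum a_{ij}\,p_i(u)\tilde p_j(v)$ in the Chebyshev polynomials of the two intervals in (12). Analyticity gives $|a_{ij}|\le Ce^{-c(i+j)}$. With $Y=\sum a_{ij}\,p_i(T^2)\,U\,\tilde p_j(D)$, the second term equals $c_0\mathrm{Tr}\,U^2+\mathrm{Tr}\,Y^\dagger Y$. On the infinite chain the averaged total energy thus exceeds that of $I^\pm$ by $\sum_nh_n$, where

$$
h_n=\gamma_1(\delta_n+\delta_{n+1})^2+\nu\delta_n^2+c_0\big\|U|n\rangle\big\|^2+\big\|Y|n\rangle\big\|^2 .\tag{14}
$$

This holds for patterns that differ from $I^+$ on a finite set and, per site, for periodic patterns. Rings and open chains give the same limits, because the polynomial expansion of $g$ converges geometrically.

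The density $h_n$ commutes with the shift by *one* site. In the dimerized case it satisfies

$$
cq_n\le h_n\le C\sum_ke^{-c|k|}q_{n+k},\qquad |h_n(I)-h_n(I')|\le Ce^{-cR},\tag{15}
$$

where the last bound applies if $I=I'$ at distances less than $R$ from $n$.

For the lower bound, keep the first term of (14) and the element $U_{n+2,n}=I_nI_{n+1}-1+\delta^{\star2}$. The sum and the product of two numbers determine them up to order, and do so nondegenerately when they are unequal. In the uniform case the identity $(I_n-I_{n+1})^2=(I_n+I_{n+1})^2-4I_nI_{n+1}$ gives $h_n\ge cq_n^2$ instead.

For the other two bounds, note that $\|U|k\rangle\|^2\le C(q_{k-2}+q_{k-1}+q_k)$ and that the Chebyshev factors have norm at most 1. The vector $\tilde p_j(D)|n\rangle$ is supported within $2j$ sites of $n$, and the $(i,j)$ term of $Y|n\rangle$ involves only bonds within $2(i+j)+3$ sites of $n$. The decay of $a_{ij}$ then gives (15). The lower bounds prove (I).

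We pass to (II) and consider first the dimerized case with $\sigma=+$; the other sign is treated in the same way. Let $\mathcal H(I,\Omega)$ be the ground state energy of (1) at given bonds, and let $G(\Omega)=\min_I\mathcal H(I,\Omega)$. We shall show that a domain wall around a given point would allow us to lower $G$ substantially by rearranging the fields without changing their distribution, and that this is improbable. Fields and frozen bonds are regarded as defined on all of $\mathbb Z^d$.

We use two standard tools. The first is the Poincaré inequality $\sum|f-f_{\rm mean}|^s\le Ca^s\sum|\nabla f|^s$, $s=1,2$, on a box with sides of order $a$. The second is McDiarmid's inequality:$^{17}$ a function of $k$ independent variables that changes by at most $a$ with each of them deviates from its mean by more than $u$ with probability at most $2e^{-2u^2/ka^2}$.

Take integers $M\ge20$ and $L\ge M$, both divisible by 8, and an integer $b$. They will be chosen in this order, before $K$. Put $w=b\lfloor\sqrt K/b\rfloor$ and $\ell=Mw$, so that $w^2\le K\le4w^2$ for large $K$. Divide the lattice into *cells* of length $L$ along the chains and side $\ell$ across them. Two cells are adjacent if they touch at least at a corner, and $\hat z$ denotes the cell $z$ together with its neighbours. With

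$$
Q_r=q_r+K|\nabla I_r|^2,
$$

call $z$ *good* if $\sum_{\hat z}Q_r\le\theta w^{d-1}$, and *bad* otherwise.

If $\theta$ is a small enough constant, every good cell has a sign $\sigma$ such that

$$
\sum_{r\in\hat z}\left[(I_r-I^\sigma_r)^2+K|\nabla I_r|^2\right]\le Cw^{d-1}.\tag{16}
$$

To prove this, average $I$ at each $n$ over transverse cubes of side $w$. By the Poincaré inequality the averaged pattern has $q\le C\theta$ throughout $\hat z$, and its values on neighbouring cubes differ by at most $C\sqrt\theta$. Since $|I^+_n-I^-_n|=2\delta^\star$, the nearest ordered pattern cannot change from one $n$ to the next or from one cube to the next. A second use of the Poincaré inequality gives (16).

The same argument shows that adjacent good cells have equal signs. A good cell that is not contained in $\Lambda$ has the sign $+$, because it has a completely frozen neighbour.

Let $\mathcal D$ be the finite set of cells within distance 2 of a bad cell, and let $W$ be the infinite component of its complement. All cells of $W$ are good and have the sign $+$. We need the following fact:$^{18}$ if a set of cells and its complement are both connected, one of them being finite, then the cells of the set that are adjacent to the complement form a connected set.

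Fix a cell $z_0$ and suppose that $z_0\notin W$. Apply this fact to the component of $W^c$ that contains $z_0$. We obtain a component $\mathcal C$ of $\mathcal D$ that borders on $W$ and contains or encloses $z_0$. Let it have $m$ cells. Its cells adjacent to $\mathcal C^c$ form its *rim*, and the others form its *core*.

The rim cells and the outer neighbours of $\mathcal C$ are good. For every bad $z\in\mathcal C$ the block $\hat z$ lies in the core, and at least $5^{-d}m$ cells of $\mathcal C$ are bad. Hence

$$
Q_0\equiv\sum_{\rm core}Q_r\ge c\,mw^{d-1}.\tag{17}
$$

By the same connectivity fact, each component of $\mathcal C^c$ has one sign along its border with $\mathcal C$. For the infinite component this sign is $+$. Let $B^\sigma$ be the union of the components of sign $\sigma$ and of the rim cells adjacent to them.

The sets $B^+$, $B^-$ and the core partition the lattice, and no cell of $B^+$ is adjacent to a cell of $B^-$. The set $B\equiv B^-$ is finite, and every face of its boundary separates two cells of $\mathcal C$. It lies in the box $\Lambda$, since its rim cells do.

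We now remove the wall. Define the depth of a site by

$$
\rho(r)=\min_{r'\notin\mathcal C}\max\left(\frac{M|n-n'|}{L},\frac{|y-y'|_\infty}{w}\right).
$$

It exceeds $M$ in the core. It changes by at most $M/L$ per step along a chain and by at most $1/w$ per step across.

For integers $M/4\le j\le M/2$ the shells $S_j=\{j-4\le\rho\le j+2\}$ lie in the rim, and each site belongs to at most seven of them. By (16) and (17) we can choose $j$ so that the sum of $(I_r-I_r^\sigma)^2+K|\nabla I_r|^2$ over $S_j$ is at most $CQ_0/M$. This is De Giorgi's slicing device. Put

$$
\chi_r=\min\{1,\max(0,\rho(r)-j)\},\qquad
\psi^\sigma_r=(1-\chi_r)(I_r-I^\sigma_r)\,\mathbf 1_{B^\sigma}(r),\qquad
I'_r=I^+_r+\psi^+_r+\psi^-_{r+e}.\tag{18}
$$

Since $I^-_{r+e}=I^+_r$, the new pattern takes values in $[0,2]$. It has the required frozen values, because $\psi^-$ and its shift are supported in $B\subset\Lambda$. Wherever $\rho(r)\le j$, we have $I'_r=I_r$ for $r\in B^+$ and $I'_{r-e}=I_r$ for $r\in B^-$. Furthermore,

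$$
K|\nabla\psi_r^\sigma|^2\le CK|\nabla I_r|^2+C(I_r-I^\sigma_r)^2\,\mathbf 1_{S_j}(r).\tag{19}
$$

We move the fields along with the bonds. For any finite set of cells $B$, put $\Omega^B_r=\Omega_r$ for $r\notin B$, and $\Omega^B_r=\Omega_{r+e}$ if both $r$ and $r+e$ are in $B$. At the remaining sites use an independent second copy of the fields, the same for all $B$. No variable is used twice, so $\Omega^B$ has the same distribution as $\Omega$.

To compare $(I,\Omega)$ with $(I',\Omega^B)$, write $\mathcal H=\overline{\mathcal H}+F$. Here $\overline{\mathcal H}(I)$ is the average at *fixed* bonds and $F$ is the remainder. All estimates below are uniform in the bonds, so the dependence of the minimizer on $\Omega$ causes no difficulty.

Consider first $\overline{\mathcal H}$. Only the chains that cross $\mathcal C$ are changed, and there are at most $m\ell^{d-1}$ of them. For large $N$ the changes are farther than $L$ from the chain ends. By (10) we may treat these chains as infinite, with an error $CL^{-1/3}$ for each. We then have to compare the sums of the density $h_r+K|\nabla I_r|^2$ for the two patterns.

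Pair each site $r\in B^\sigma$ having $\rho(r)\le j-1$ with the site $r$ (for $\sigma=+$) or $r-e$ (for $\sigma=-$) of the new pattern. The gradient terms of paired sites coincide. Along the chain the two patterns agree up to the first site with $\rho>j$, which lies in $\mathcal C$ and is at least $L/M$ away. By (15) the paired terms differ in total by at most

$$
\epsilon=CmL\ell^{d-1}e^{-cL/M}.
$$

The unpaired sites of the old pattern include the core, so they contribute at least $cQ_0$. The unpaired sites of the new pattern lie in $\mathcal C$ and have $\rho>j-2$. For them we use the upper bound in (15) with $q_r\le(I'_r-I^+_r)^2+(I'_{r+e}-I^+_{r+e})^2$. The terms with $|k|\ge L/M$ give another $\epsilon$. The remaining terms, and by (19) the gradient terms, involve $\psi^\pm$ only on $S_j$. They give at most $CQ_0/M$. Using (17), we arrive at

$$
\overline{\mathcal H}(I)-\overline{\mathcal H}(I')\ge\left[c-\frac CM-CM^{d-1}\left(L^{-1/3}+Le^{-cL/M}\right)\right]Q_0 .\tag{20}
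$$

Consider next the remainder. Let $F_J=E_J-\overline{E_J}$. Divide the cross-section of a cell $z$ into cubes $X$ of side $b$, and define

$$
\zeta_{z,X}=b^{1-d}\max_J\ \sup_I\ \Big|\sum_{y\in X}F_J(I,\Omega_{\cdot,y})\Big| .
$$

Here $J$ runs over the intervals in the longitudinal range of $\hat z$, and $I$ runs over the patterns common to all chains of $X$. By (9), $0\le\zeta\le12L$, and the supremum can be approximated by a maximum over a finite net of patterns that does not depend on $b$. The law of large numbers then gives $\overline\zeta\to0$ as $b\to\infty$ at fixed $L$.

For a pattern that varies from chain to chain, replace it on each $X$ by its mean. Equation (9), the Poincaré inequality with $s=1$, and $|\nabla I|\le K^{-1/2}(1+K|\nabla I|^2)$ yield

$$
\Big|\sum_yF_J\Big|\le b^{d-1}\sum_X\zeta_{z,X}+\frac{Cb}{\sqrt K}\sum_{r\in\hat z}\left(1+K|\nabla I_r|^2\right),\tag{21}
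$$

where $y$ runs over the cross-section of $z$.

Call a pair $(\mathcal C,B)$ *admissible of size $m$* if $\mathcal C$ is a connected set of $m$ cells within distance $m$ of $z_0$, and $B$ is a finite set of cells whose boundary faces all separate cells of $\mathcal C$. A finite set is determined by its boundary, so there are at most $e^{Cm}$ such pairs.

Given $\eta>0$, choose $b$ so that $\overline\zeta\le\eta/2$. The variables $\zeta_{z,X}$ split into three independent families according to the longitudinal index of $z$ modulo 3. By McDiarmid's inequality, their mean over $z\in\mathcal C$ and $X$ exceeds $\eta$ with probability at most $6\exp[-c\eta^2m(\ell/b)^{d-1}/L^2]$. This holds for $\Omega$ and for $\Omega^B$. Summing over the admissible pairs of all sizes, we find that, with a probability tending to 1 as $K\to\infty$, all these means are at most $\eta$. We assume this from now on.

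Divide each chain that crosses $\mathcal C$ into consecutive intervals: one for each cell of $\mathcal C$, and one for each maximal run of other cells. Build up the chain by adding these intervals from left to right. By (10), adding $J$ changes $F$ by

$$
F_{J^-J}-F_{J^-}+O(L^{-1/3}),
$$

where $J^-$ consists of the $L/8$ sites preceding $J$. The first interval simply contributes $F_J$. There are at most $3m\ell^{d-1}$ intervals in all.

Do the same for $(I',\Omega^B)$, but move the runs contained in $B$ one step to the left and adjust their neighbours accordingly. For a run $J$, the interval $J^-J$ lies in one of the sets $B^\pm$ and has $\rho\le M/8<j$. Its bonds and fields are therefore copied exactly into the new configuration. Thus *the terms belonging to the runs cancel*, however large the enclosed domains are.

The terms belonging to the cells of $\mathcal C$ are bounded by (21). By (16), (17) and (19), the gradient energy in $\bigcup_{z\in\mathcal C}\hat z$ is at most $CQ_0$ for both patterns. Consequently

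$$
\left|F(I,\Omega)-F(I',\Omega^B)\right|\le CM^{d-1}\left(L^{-1/3}+\eta+\frac{bL}{\sqrt K}\right)Q_0 .\tag{22}
$$

Now fix $M$ large, then any sufficiently large $L$, then $\eta$ small with the corresponding $b$, and finally take $K$ large. The gain in (20) exceeds all the error terms. If $I$ is a minimizer, then $G(\Omega)=\mathcal H(I,\Omega)$, whereas $G(\Omega^B)\le\mathcal H(I',\Omega^B)$. So $z_0\notin W$ implies that some admissible pair of some size $m$ satisfies

$$
Z_B\equiv G(\Omega)-G(\Omega^B)\ge c_1mw^{d-1},\tag{23}
$$

with a constant $c_1>0$.

It remains to show that (23) is improbable. For two finite sets of cells whose symmetric difference has $|B\triangle B'|$ cells, the fields $\Omega^B$ and $\Omega^{B'}$ use the same variable at all but $2|B\triangle B'|L\ell^{d-1}$ sites. Condition on these common variables. The remaining fields of either family are still independent and Lorentzian, so $G(\Omega^B)$ and $G(\Omega^{B'})$ have equal conditional means. One field changes $G$ by at most 8. McDiarmid's inequality therefore gives

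$$
\mathrm{Prob}\left(|Z_B-Z_{B'}|>u\right)\le4\exp\left(-\frac{cu^2}{L\ell^{d-1}|B\triangle B'|}\right).\tag{24}
$$

Following Ref. 16, let $B_i$ be the union of the dyadic cubes of $2^{id}$ cells that are at least half filled by $B$. Then $B_0=B$. Since $B$ has at most $dm$ boundary faces, $|B|\le Cm^{d/(d-1)}$, and $B_i$ is empty unless $2^{i(d-1)}\le Cm$. The Poincaré inequality for the indicator of $B$ gives $|B\triangle B_i|\le C2^im$, and hence $|B_i\triangle B_{i+1}|\le C2^im$.

To count the possible $B_i$, take two dyadic cubes that share a boundary face of $B_i$. Both $B$ and its complement fill at least a quarter of their union. By the same inequality the union contains at least $c2^{i(d-1)}$ boundary faces of $B$. So $B_i$ has at most $k_i=\lceil Cm2^{-i(d-1)}\rceil$ boundary faces.

Mark a cell of $\mathcal C$ in each such union. A connected set of $m$ cells can be toured in $2m$ steps. The marked cells, listed in the order of the tour and with repetitions if necessary, thus form a sequence of $k_i$ points with total displacement at most $Cm$ from $z_0$. There are at most $(C+Cm/k_i)^{dk_i}$ such sequences, and each marked cell determines its face up to $2d$ choices. The number of possible pairs $(B_i,B_{i+1})$ is therefore at most

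$$
\exp\left[C(i+1)\,m\,2^{-i(d-1)}\right].\tag{25}
$$

Since $Z_\emptyset=0$, Eq. (23) requires $|Z_{B_i}-Z_{B_{i+1}}|>c\,2^{-i/4}mw^{d-1}$ for some $i$. By (24), for a given pair this has probability at most

$$
4\exp\left(-c\kappa m2^{-3i/2}\right),\qquad \kappa=\frac{w^{d-1}}{LM^{d-1}} .
$$

Here the dimension enters. For $d\ge3$ and large $\kappa$ this exponent dominates the one in (25). Also $m2^{-3i/2}\ge cm^{1/4}$ for all relevant $i$, and there are at most $C\ln(2m)$ of them. The probability of (23) is thus at most $C\sum_m\ln(2m)\exp(-c\kappa m^{1/4})$, which tends to zero as $K\to\infty$.

We have shown that $\mathrm{Prob}(z_0\notin W)\to0$ as $K\to\infty$, uniformly in $z_0$ and in large $N$. On a cell of $W$, Eq. (16) bounds the mean of $(I_r-I^+_r)^2$ by $C/(LM^{d-1})$. Since $L$ can be arbitrarily large, (8) follows in the dimerized case.

The uniform case needs no contours. Cutting the magnetic and elastic bonds across the boundary of $\Lambda$ costs $O(KN^{d-1})$. We may therefore replace the frozen values by 1, after which the minimizer satisfies $\mathcal H(I,\Omega)-\mathcal H(1,\Omega)\le CKN^{d-1}$. By (10) and (14), the averaged part of this difference is at least

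$$
\sum_r\left(cq_r^2+K|\nabla I_r|^2\right)-CN^{d-1}.
$$

To bound the remainder, cut the chains at the cell boundaries, which changes $F$ by at most 4 per cut, and apply (21) to the cells meeting $\Lambda$. For large $K$ the gradient term in (21) is absorbed, and we get

$$
\limsup_{N\to\infty}\frac1{|\Lambda|}\sum_{r\in\Lambda}\overline{q_r^2}\le C\left(\frac1L+\overline\zeta+\frac b{\sqrt K}\right).
$$

Let $K$, $b$ and $L$ tend to infinity in this order. Since $q_r\ge\delta_r^2$, this completes the proof of (II).

Some limits of these results should be stated. They concern the ground state with a classical lattice. The required stiffness depends on $\alpha$, $\Gamma$ and $\Omega_0$, and we have not estimated it. In the uniform case we prove that the distortion vanishes as $K\to\infty$, but not that the order parameter is exactly zero at finite $K$. Larger mean fields, where incommensurate patterns are expected, are not covered. For $d\le2$ the Imry–Ma argument$^9$ suggests that the order is destroyed, and we do not prove this here.

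To summarize, the dimerization parameter found in Ref. 5 from a period-2 ansatz is, under condition (3), the global minimizer of the averaged energy among patterns of every period. In a three-dimensional crystal whose bonds all relax to the random field, the dimerization persists as true long-range order at large finite interchain stiffness. At zero mean field this holds for every width below the critical one given by (4), and the order parameter approaches $\delta^\star$ on both sides of that width as the stiffness grows.
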